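# The Geil–Martin bound for dual codes: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geil and Martin improved the Feng–Rao and advisory bounds by distinguishing cases according to the second non-zero syndrome of a word. We show that their main theorem, as stated in arXiv:1305.1091, is false: there is a counterexample of length 4. We add one condition, which is necessary and sufficient for the key step of their argument. We then give a short proof of the corrected theorem, for all generalized Hamming weights at once. Their advisory bound is a special case, with no added condition. The minimum distances in their Tables 1 and 3 remain valid.

## 1. Previous work and what is new

The Feng–Rao bound [2] estimates the weight of a word from the position of its first non-zero syndrome. Heijnen and Pellikaan [5] and Geil and Thommesen [4] extended it to generalized Hamming weights. Salazar, Dunn and Graham [7] improved it to the *advisory bound*.

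Geil and Martin [3] extended the advisory bound to arbitrary linear codes and all generalized weights (their Theorems 7, 14 and 16). Their main result, Theorem 19, is a further improvement, which their Proposition 22 extends to the second weight. All references to [3] are to the arXiv version; I have not compared the journal version. I know of no other proof of Theorem 19 and no earlier correction.

The argument in [3] begins with a lemma on subspaces, proved by contradiction and Gaussian elimination. In each of several cases it then needs a non-vanishing statement about all linear combinations of certain vectors. Deducing that statement from a five-part definition is left to the reader, and this deduction fails.

This note contributes the following.

1. **A simpler proof (Section 3).** The five-part definition reduces to one line. The proof is then one observation: in each relevant inner product, only the leading term survives. It needs no auxiliary lemma and no case-by-case verification. It covers the advisory bound, the corrected Theorem 19 and Proposition 22, and the higher weights, which [3] only indicates.
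2. **A necessary correction (Section 4).** I do not prove Theorem 19 verbatim, because it is false. It can assign the lower bound $n$ to a word of weight 1. The condition added here excludes exactly those choices for which the non-vanishing statement of [3] fails.

The division into cases is Geil and Martin's idea. Bounding a weight by a triangular matrix of syndromes is classical; see van Lint and Wilson [1], Feng and Rao [2] and Pellikaan [6]. Sections 4 and 5 are not used in the proof.

## 2. Statement

Write $[n]=\{1,\dots,n\}$. Fix three ordered bases $(u_i)$, $(v_j)$, $(w_x)$ of $\mathbb F_q^n$. Let $*$ be the componentwise product and $\cdot$ the standard inner product.

Expand a vector as $y=\sum_x y[x]\,w_x$. Let $\rho(y)$ be the largest $x$ with $y[x]\ne0$, and put $\rho(0)=0$. For $c\neq0$, let $m(c)$ be the least $x$ for which the *syndrome* $c\cdot w_x$ is non-zero. For a subspace $D$, put $m(D)=\{m(c):0\ne c\in D\}$. The set $\operatorname{Supp}D$ consists of the coordinates at which some word of $D$ is non-zero.

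### The statement in [3]

Given $J\subseteq[n]$, $i\in J$ and $j\in[n]$, we always write
$$y_k=u_k*v_j\qquad(k\in J,\ k\le i).$$
Definition 18 of [3] uses five conditions, which depend on integers $l\geq 1$ and $g\ge0$:

- (1a) $\rho(y_i)=l$.
- (1b) For $k<i$, either $\rho(y_k)<l$ or $l<\rho(y_k)\le l+g$.
- (2a) $\rho(y_i)=l+g+1$.
- (2b) For $k<i$, $\rho(y_k)<\rho(y_i)$.
- (2c) For $k<i$, $\rho(y_k)\ne l$.

**Assertion ([3, Theorem 19]).** Let $c\ne0$, $l=m(c)$ and $0\le r\le n-l$. Let $H$ be the set $\{l+1,\dots,l+r\}$ with those $x$ removed for which $c\cdot w_x=0$ is known a priori. Suppose that

- each $i\in J_0$ has a $j$ satisfying (1a,b) with $J=J_0$ and $g=r$;
- for $h\in H$, each $i\in J_h$ has a $j$ satisfying (1a,b) or (2a,b,c) with $J=J_h$ and $l+g+1=h$.

Then $w_H(c)\ge\min\{\#J_h: h\in\{0\}\cup H\}$.

### The corrected statement

A **pattern at $l$** is a pair $(L,e)$ with $l\le e\le n$ and with $L=\{l\}$ or $L=\{l,e\}$. A word $c$ **has** this pattern if
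$$\{x\le e: c\cdot w_x\ne0\}=L.$$
Call $j$ a **witness** for $i\in J$, relative to this pattern, if for all $k\in J$ with $k\le i$,
$$\rho(y_k)\le e,\qquad\text{and}\qquad \rho(y_k)\in L\iff k=i. \tag{W}$$

This only restates the five conditions. Indeed, (1a,b) is (W) for $(\{l\},l+g)$. Given (2a), conditions (2b,c) together say the same as (1b). Hence "(1a,b) or (2a,b,c)" is (W) for $(\{l,h\},h)$, where $h=l+g+1$.

The missing condition is that $w_l$ must not occur below a leading term. Call the witness **clean** if, for the same $k$,
$$\rho(y_k)>l\ \Longrightarrow\ y_k[l]=0. \tag{C}$$

**Theorem 1.** *Let $D\subseteq\mathbb F_q^n$ be a non-zero subspace. For each $l\in m(D)$ choose $0\le r_l\le n-l$ and $H_l\subseteq\{l+1,\dots,l+r_l\}$. Assume that every $c\in D$ with $m(c)=l$ satisfies $c\cdot w_x=0$ for all $x\in\{l+1,\dots,l+r_l\}\setminus H_l$. Put*
$$\mathcal P_l=\big\{(\{l\},\,l+r_l)\big\}\cup\big\{(\{l,h\},\,h):h\in H_l\big\}.$$
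*For each tuple $\pi\in\prod_{l\in m(D)}\mathcal P_l$, let $J_\pi\subseteq[n]$ be a set in which every element has a clean witness relative to one of the patterns in $\pi$. Then*
$$\#\operatorname{Supp}D\ \ge\ \min_\pi\#J_\pi .$$

## 3. Proof

For each $l\in m(D)$ pick $c_l\in D$ with $m(c_l)=l$. It has a pattern in $\mathcal P_l$, namely $(\{l,h\},h)$ if its second non-zero syndrome is at some $h\le l+r_l$, and $(\{l\},l+r_l)$ otherwise. Let $\pi$ be the tuple of these patterns, and put $J=J_\pi$.

Each $i\in J$ has a clean witness $j$ relative to the pattern $(L,e)$ of some $c_l$. Put $z_i=c_l*v_j$. For $k\in J$ with $k\le i$,
$$u_k\cdot z_i\;=\;c_l\cdot y_k\;=\;\sum_{x\le\rho(y_k)}y_k[x]\,(c_l\cdot w_x).$$
Every term with $x<\rho(y_k)$ vanishes. If $x=l$, this is (C). If $x\ne l$, then $c_l\cdot w_x=0$ because $x<e$. So only the leading term survives, and the sum is non-zero exactly when $\rho(y_k)\in L$. By (W), this means $k=i$.

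The matrix $(u_k\cdot z_i)_{k,i\in J}$ is therefore triangular with non-zero diagonal, so the vectors $z_i$ are linearly independent. They all vanish outside $\operatorname{Supp}D$. Hence $\#J\le\#\operatorname{Supp}D$. ∎

### The results of [3] as special cases

- For $\dim D=1$, Theorem 1 is Theorem 19 with clean witnesses.
- For $\dim D=2$, it is Proposition 22 with clean witnesses. The four families of sets listed there are the sets $J_\pi$.
- If every $r_l$ is $0$, then (W) says that $\rho(y_k)<\rho(y_i)=l$ for $k<i$, and (C) is vacuous. This gives Theorems 7 and 14 exactly as stated. Such a witness is also a clean witness for every other pattern at $l$. So the corrected bound is still at least as strong as the advisory bound.

The passage to codes is the usual one. The $t$-th generalized weight $d_t(C)$ is the least value of $\#\operatorname{Supp}D$ over the $t$-dimensional subspaces $D\subseteq C$. The set $m(D)$ consists of the pivot positions of the image of $D$ under the isomorphism $c\mapsto(c\cdot w_x)_x$, so it is a $t$-element subset of $m(C)$. Minimizing the bound over these subsets therefore bounds $d_t(C)$.

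Finally, if $y\in C^\perp$, then $\rho(y)\notin m(C)$, since $\rho(y)=m(c)$ forces $c\cdot y\ne0$. With all $r_l=0$, this gives Theorem 16 as stated.

## 4. Why the correction is needed

**Example 2.** Let $q$ be odd and $n=4$. Let all three bases equal
$$w_1=(1,1,1,1),\quad w_2=(1,1,-1,-1),\quad w_3=(1,-1,0,0),\quad w_4=(0,0,1,-1).$$
Take $c=(1,0,0,0)$, so that $l=1$. Take $r=1$ and use no a priori information, so that $H=\{2\}$. For every $i$ choose $j=i$.

The set $J_0=\{1,2\}$ satisfies (1a,b) with $g=1$, because
$$w_1*w_1=w_2*w_2=w_1,\qquad w_1*w_2=w_2 .$$
The set $J_2=\{3,4\}$ satisfies (2a,b,c) with $g=0$, because
$$w_3*w_3=\tfrac12(w_1+w_2),\qquad w_4*w_4=\tfrac12(w_1-w_2),\qquad w_3*w_4=0 .$$
So [3, Theorem 19] asserts that $w_H(c)\ge2$. But $w_H(c)=1$.

In this example (C) fails only for $k=i$. In the next it fails only for $k<i$, and the error is as large as possible.

**Example 3.** Let $q\ge3$ and $n=q-1$. Put $u_i=v_i=(a^{i-1})_{a\in\mathbb F_q^*}$. Let $w_1=(1,\dots,1)$, and for $x\ge2$ let $w_x$ be the $x$-th unit vector. The code with parity checks $w_2,\dots,w_n$ is spanned by $c=(1,0,\dots,0)$. We may thus take $l=1$, $r=n-1$ and $H=\emptyset$.

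For $i\in[n]$ choose $j$ with $i+j\equiv2\pmod n$. Then $y_k=(a^{k-i})_a$. This equals $w_1$ for $k=i$. For $k<i$ it is not constant, so $2\le\rho(y_k)\le n$. Thus $J_0=[n]$ satisfies (1a,b), and [3, Theorem 19] asserts that $w_H(c)\ge n$.

The step on which [3] relies is displayed just before its Definition 18. For the index $j$ supplied by that definition, it is statement (b) below.

**Proposition 4.** *Let $j$ be a witness for $i\in J$ relative to a pattern $(L,e)$ at $l$. The following are equivalent.*

*(a) The witness is clean.*

*(b) For every $c$ with this pattern and all scalars $\lambda_k$ with $\lambda_i\ne0$,*
$$c\cdot\Big(\Big(\sum_{k\in J,\ k\le i}\lambda_ku_k\Big)*v_j\Big)\ne0 .$$

*Proof.* Statement (b) says that every $c$ with the pattern has $c\cdot y_i\ne0$ and $c\cdot y_k=0$ for $k<i$. Section 3 derives this from (a).

Conversely, suppose that $\rho(y_k)>l$ and $y_k[l]\ne0$ for some $k$. The syndromes of a word can be prescribed freely, since $(w_x)$ is a basis.

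If $k<i$, then (W) gives $y_k[x]=0$ for $x>e$ and for $x\in L\setminus\{l\}$. So every $c$ with the pattern has $c\cdot y_k=y_k[l]\,(c\cdot w_l)\ne0$.

If $k=i$, then $L=\{l,e\}$ and $\rho(y_i)=e>l$. Choose $c$ with $c\cdot w_l=y_i[e]$, with $c\cdot w_e=-y_i[l]$, and with all other syndromes zero. This word has the pattern, and $c\cdot y_i=0$.

In both cases (b) fails. ∎

## 5. The examples of Geil and Martin

Section 4 of [3] treats two curves:

| $q$ | curve | $(p,A,B)$ |
|---|---|---|
| 8 | $X^4+X^2+X=Y^6+Y^5+Y^3$ | $(2,2,3)$ |
| 27 | $X^9+X^3+X=Y^{12}+Y^{10}+Y^4$ | $(3,3,4)$ |

Put $\deg X=B$ and $\deg Y=A$. Order monomials by degree, and then by the exponent of $X$. As in [3], all three bases consist of the evaluations of the monomials $M_1\prec\dots\prec M_n$ of the form $X^\alpha Y^\beta$ with $\alpha<pA$ and $\beta<q$. We identify indices with monomials. Products are expanded using the rules
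$$X^{pA}\to Y^{pB}+(\text{terms of lower degree}),\qquad Y^q\to Y.$$

**Every witness with $\deg M_i+\deg M_j=\deg M_l$ is clean.** Each rule replaces a monomial by at most one monomial of the same degree, plus terms of lower degree. For $k\le i$, the expansion of $M_kM_j$ therefore contains at most one $M_x$ with $x\ge l$. This implies (C).

Now let $m(c)=l$ and $M_l=X^\alpha Y^\beta$. Each divisor $M$ of $M_l$ has the clean witness $M_l/M$, for every set $J$ containing $M$ and every pattern at $l$. This holds because $\prec$ is a monomial order and the rules only decrease monomials. Hence
$$w_H(c)\ge(\alpha+1)(\beta+1). \tag{1}$$

Suppose further that $\alpha<A$ and $\beta\ge pB$. Put $N_s=X^{\alpha+sA}Y^{\beta-sB}$. The basis monomials of degree $\deg M_l$ are $N_s=M_{l+s}$ for $0\le s<p$, and $N_p$ reduces to $M_l$ plus terms of lower degree. For $1\le s\le p$, let
$$K_s=\{\text{divisors of }M_l\}\cup\{X^\gamma Y^\delta:\ \alpha<\gamma<sA,\ \ 0\le\delta\le\beta-sB\}.$$
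Use $K_s$ for the pattern $(\{l,l+s\},l+s)$ when $s<p$, and use $K_p$ for $(\{l\},l+p-1)$.

An element $M=X^\gamma Y^\delta$ of the second part of $K_s$ has the witness $N_s/M$. Indeed, its own product is $N_s$. An earlier monomial of smaller degree gives a product with $\rho<l$. An earlier monomial of the same degree is $X^{\gamma-fA}Y^{\delta+fB}$ with $1\le f<s$, and it gives $M_{l+s-f}$. Thus (W) holds, and the witness is clean by the degree criterion. Theorem 1 yields
$$w_H(c)\ge(\alpha+1)(\beta+1)+\min_{1\le s\le p}(sA-\alpha-1)(\beta-sB+1). \tag{2}$$

For $q=8$ and $M_l=Y^6$ or $Y^7$, the sets $K_2$ and $K_1$ are exactly the sets $\mathcal I_0'$ and $\mathcal I_1'$ listed in [3]. Formula (2) gives the values 10 and 13 found there.

Let $C(k)$ be the code with parity checks $w_1,\dots,w_k$. Both (1) and (2) increase with $\beta$. So for each $\alpha$ it suffices to take the least $\beta$ with $X^\alpha Y^\beta\succ M_k$. Using (2) where it applies and (1) elsewhere gives:

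| code | least $\beta$ for $\alpha=0,1,\dots$ | bounds | $d_1\ge$ |
|---|---|---|---|
| $C(16)$, $q=8$ | 6, 5, 3, 2 | 10, 12, 12, 12 | 10 |
| $C(75)$, $q=27$ | 14, 12, 11, 10, 8, 7, 6, 4, 3 | 37, 33, 36, 44, 45, 48, 49, 40, 36 | 33 |
| $C(76)$, $q=27$ | 14, 13, 11, 10, 8, 7, 6, 4, 3 | 37, 38, 36, 44, 45, 48, 49, 40, 36 | 36 |
| $C(83)$, $q=27$ | 15, 13, 12, 11, 9, 8, 6, 5, 4 | 40, 38, 39, 48, 50, 54, 49, 48, 45 | 38 |

These are the best minimum distance estimates in Tables 1 and 3 of [3]. The values reported there for the advisory bound are 9, 29, 33 and 34. I have not rederived the other tabulated values.
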